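\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\hb}{\bar{\mathsf{h}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Eff}{\mathrm{Eff}(\mathfrak{C}[H])}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Achievable Rates within a Constant of Capacity for $K$-user Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
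\begin{document}
\maketitle

\begin{abstract}
We study the rates of the $K$-user Gaussian interference channel at every SNR. Jafarian and Vishwanath showed that, for integer gains, one can achieve $\frac12\log\mathrm{SNR}$ times the efficiency of a zero-error scalar code. We replace that efficiency by the total degrees of freedom. This is the largest possible coefficient, and it can exceed theirs by a factor of order $\log K$. In fact the whole degrees-of-freedom region, scaled by $\frac12\log\mathrm{SNR}$, is achievable at every SNR and lies within an explicit constant of the capacity region. A constant gap persists for all real algebraic gains, but not for all real gains. We determine exactly which fully connected real channels have sum capacity $\frac K4\log\mathrm{SNR}+O(1)$.
\end{abstract}

\section{Introduction}
The capacity region of the two-user Gaussian interference channel (G-IFC) is known to within a constant number of bits \cite{ETW}. For $K\ge3$ users, such approximations cover special families. These include many-to-one and one-to-many channels \cite{BPT}, channels whose interference is weak enough to be treated as noise \cite{Geng}, and the sum capacity of symmetric channels outside an outage set of gains \cite{OEN}.

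More is known about the total degrees of freedom (DoF), the slope of the sum capacity against $\frac12\log P$ as the SNR $P$ grows. A fully connected channel has at most $K/2$ DoF \cite{HMN}. Interference alignment attains this value for time-varying gains \cite{CJ} and for almost all constant gains \cite{MGMK}. Etkin and Ordentlich \cite{EO} showed that it is attained when the cross gains are rational and the direct gains are irrational algebraic, and that it is missed when all gains are rational. Wu, Shamai and Verd\'u \cite{WSV} gave a DoF formula that covers almost all channels, and Stotz and B\"olcskei \cite{SB} rewrote it as a ratio of Shannon entropies. An algebraic condition for half a DoF per user appears in \cite{Gul}. These results locate the sum capacity only up to $o(\log P)$.

Jafarian and Vishwanath \cite{JV} worked at finite SNR. Their Theorem~2 states that, for every integer matrix $H$ and every $\epsilon>0$, the sum rate
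\begin{equation}\label{eq:JV}
\tfrac12\log P\cdot\bigl(\Eff-\epsilon\bigr)
\end{equation}
is achievable. Here $\Eff$ is the best efficiency of a zero-error scalar code for the noiseless channel. They left open how close such rates are to capacity. Ordentlich and Erez \cite{OE} gave other finite-SNR rates for integer cross gains and real direct gains.

We find the best coefficient in \eqref{eq:JV} and prove a matching converse, for every integer matrix and for the whole capacity region. The coefficient is the entropy ratio of \cite{SB}. What is new is that it is achieved with no loss at every SNR, and that the error $o(\log P)$ becomes a constant. We then ask whether the integrality hypothesis can be removed. It can be weakened to algebraicity, with no outage set. It cannot be dropped, and for fully connected channels with $K/2$ DoF we give a necessary and sufficient condition for a constant gap. Unlike the gaps in \cite{ETW,BPT,Geng}, ours depend on $H$, as they must for a formula of the type \eqref{eq:JV}.

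Section~\ref{sec:model} gives the channel model, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} explains the approach and states the results. Section~\ref{sec:eff} compares the two efficiencies and proves an entropy inequality. Section~\ref{sec:gauss} treats integer, algebraic and real gains in turn. Section~\ref{sec:conc} lists what remains open.

\section{Channel Model}\label{sec:model}
Receiver $i\in\{1,\dots,K\}$ observes
\[
Y_i=\sum_{j=1}^K h_{ij}X_j+Z_i .
\]
The real matrix $H=(h_{ij})$ is constant and known to all. The noise is i.i.d.\ standard Gaussian. Every codeword of length $n$ satisfies $\|X_j\|^2\le nP$, so $P$ is the ratio $P/N$ of \cite{JV}. Messages are independent and uniform, and the average error probability must tend to zero. We write $\C(H,P)$ for the capacity region and $C_\Sigma(H,P)$ for the sum capacity. Logarithms are to base two, and
\[
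\ell=\max\{0,\tfrac12\log P\},\qquad
\mathrm{DoF}(H)=\limsup_{P\to\infty}C_\Sigma(H,P)/\ell .
\]
The $h_{ii}$ are the direct gains and the other entries are the cross gains. The channel is \emph{fully connected} if no entry is zero.

To \emph{scale} $H$ is to multiply its rows and columns by nonzero reals. If $H'$ is a scaling of $H$, then rescaling the inputs and adding noise at the receivers shows that
\begin{equation}\label{eq:scale}
\C(H,P/c)\subseteq\C(H',P)\subseteq\C(H,cP)
\end{equation}
for some $c\ge1$ independent of $P$ \cite[Lemma~1]{EO}.

\section{Preliminaries and Notation}\label{sec:prelim}
Entropy is denoted by $\HH$ and differential entropy by $\hh$. Implied constants may depend on $H$, but never on $P$ or on the block length. An integer-valued variable of variance $v$ has entropy at most $\frac12\log\bigl(2\pi e(v+\frac1{12})\bigr)$.

Let $\Lambda\subset\R^\nu$ be a lattice whose Voronoi cell has second moment $\sigma^2$ per dimension and volume $\mathrm{Vol}(\Lambda)$. Put $\mathcal G(\Lambda)=\sigma^2/\mathrm{Vol}(\Lambda)^{2/\nu}$. There are lattices with $\mathcal G(\Lambda)$ arbitrarily close to $1/(2\pi e)$ \cite{ZF}.

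We also use Liouville's inequality. Given real algebraic numbers that are linearly independent over $\Q$, there is a $C$ such that every nontrivial integer combination of them, with coefficients at most $N\ge2$ in modulus, has modulus at least $N^{-C}$.

The following inequalities are standard; see \cite{KM}, and \cite{GMT} for the discrete form of the second.

\begin{lem}\label{lem:ruzsa}
Let $A,B,C$ be random vectors in $\R^n$ for which the entropies below are finite. If they are independent, then
\begin{equation}\label{eq:sub}
\hh(A+B+C)+\hh(A)\le\hh(A+B)+\hh(A+C).
\end{equation}
If $A$ is independent of the pair $(B,C)$, then
\begin{equation}\label{eq:tri}
\hh(B+C)+\hh(A)\le\hh(B+A)+\hh(C-A).
\end{equation}
\end{lem}
\begin{proof}
The first is the data processing inequality $I(C;A+B+C)\le I(C;A+C)$. The right side of the second is at least $\hh(B+A,C-A)=\hh(B+C)+\hh(B+A\mid B+C)$, and the last term is at least $\hh(A)$.
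\end{proof}

For a standard Gaussian vector $Z$ independent of $B$, inequality \eqref{eq:sub} gives
\begin{equation}\label{eq:noise}
|\hh(B+\sigma Z)-\hh(B+Z)|\le n|\log\sigma|\qquad(\sigma>0).
\end{equation}
The normalized Ruzsa distance is $\dd(A,B)=\frac1n\bigl[\hh(A-B)-\frac12\hh(A)-\frac12\hh(B)\bigr]$, computed with independent copies. It is nonnegative, symmetric and unchanged by a common dilation. By \eqref{eq:tri} it satisfies the triangle inequality. Moreover
\begin{equation}\label{eq:sign}
\dd(A,-B)\le3\,\dd(A,B).
\end{equation}
Indeed, with an independent copy $B'$ of $B$, \eqref{eq:tri} gives $\hh(A+B)\le\hh(A-B')+\hh(B+B')-\hh(B)$, and \eqref{eq:sub} gives $\hh(B+B')\le\hh(B+B'-A)\le2\hh(A-B)-\hh(A)$.

\section{Our Approach and Main Results}\label{sec:main}
As in \cite{JV}, we separate the removal of noise from the design of a code for the noiseless channel.

\medskip\noindent{\bf Step 1:} All transmitters apply the same random homomorphism to their integer sequences. Its values lie in a torus, which takes the place of the large cyclic code in \cite{JV}. Each receiver then recovers its noiseless output sequence. The cost is the \emph{entropy} of that output, whereas the cost in \cite{JV} is the logarithm of its range. This step combines the linear hashing of K\"orner and Marton \cite{KoM} with dithered lattice transmission \cite{EZ}, in the manner of Nazer and Gastpar \cite{NG07,NG11}.

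\medskip\noindent{\bf Step 2:} On the resulting noiseless channel, each user employs a random code. The rate is a \emph{mutual information}, and zero-error decoding is not required.

\medskip
These two changes lead to the following notion, whose sum version is the ratio in \cite{SB}.

\begin{defin}\label{def:eff}
Let $V_1,\dots,V_K$ be independent, finitely supported real random variables, and put $S_i=\sum_jh_{ij}V_j$. The \emph{efficiency region} $\E(H)$ is the closure of the set of $\eta\in[0,1]^K$ for which there are such variables and a number $W>0$ with
\[
\HH(S_i)\le W,\qquad \eta_iW\le I(V_i;S_i)\qquad\text{for all }i.
\]
The \emph{total efficiency} is $E(H)=\max_{\eta\in\E(H)}\sum_i\eta_i$.
\end{defin}

Scaling $H$ does not change $\E(H)$. Our main result is as follows.

\begin{thm}\label{thm:int}
Let $H\in\Z^{K\times K}$ be nonzero and let $L=\max_i\sum_jh_{ij}^2$. For every $P>0$,
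\[
\ell\,\E(H)\ \subseteq\ \C(H,P)\ \subseteq\ \ell\,\E(H)+[0,\log 8L]^K .
\]
\end{thm}

\begin{cor}\label{cor:int}
For such $H$ we have $E(H)=\mathrm{DoF}(H)$, and for every $P\ge1$,
\[
\mathrm{DoF}(H)\cdot\tfrac12\log P\ \le\ C_\Sigma(H,P)\ \le\ \mathrm{DoF}(H)\cdot\tfrac12\log P+K\log8L .
\]
\end{cor}

Thus no larger coefficient is possible in \eqref{eq:JV}. Section~\ref{sec:eff} shows that $E(H)\ge\Eff$ always, and that the ratio is unbounded. The order $\log L$ of the gap is also necessary: when $H$ is a multiple of the identity, the gap per user tends to $\frac12\log L$.

The constant gap extends to algebraic gains.

\begin{thm}\label{thm:alg}
Let $H$ have real algebraic entries. There is a constant $c=c(H)$ such that, for every $P>0$,
\[
\max\{0,\ell-c\}\,\E(H)\ \subseteq\ \C(H,P)\ \subseteq\ \ell\,\E(H)+[0,c]^K .
\]
In particular, $C_\Sigma(H,P)=\mathrm{DoF}(H)\,\ell+O(1)$.
\end{thm}

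By \eqref{eq:scale}, the theorem also holds for every scaling of an algebraic matrix. This covers unequal powers and noise variances in fixed ratios.

For real gains we need two definitions. Let $H$ be fully connected with $K\ge3$. Exactly one scaling of $H$ has $h_{1j}=h_{j1}=1$ for all $j\ge2$ and $h_{23}=1$. We call it the \emph{normal form}. With $\rho=h_{23}/(h_{21}h_{13})$, its $(1,1)$ entry is $\rho h_{11}$, and its $(i,j)$ entry for $i,j\ge2$ is $h_{ij}/(\rho h_{i1}h_{1j})$. We write $g_1,\dots,g_K$ for its direct gains and $\theta=(\theta_1,\dots,\theta_t)$ for its remaining $t=K^2-3K+1$ cross gains.

\begin{defin}\label{def:dio}
Let $F\subset\R$ be a number field with basis $\omega_1,\dots,\omega_d$ over $\Q$. A real number $g$ is \emph{Diophantine over $F$} if there is a $\mu>0$ such that
\[
\Bigl|\sum_{l=1}^d(a_l+g\,b_l)\,\omega_l\Bigr|\ge N^{-\mu}
\]
for all $N\ge2$ and all integers $a_l,b_l\in[-N,N]$ that are not all zero.
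\end{defin}

The property does not depend on the basis. By Liouville's inequality, every real algebraic number outside $F$ has it. Over $\Q$, it says that $g$ is irrational and is not a Liouville number.

\begin{thm}\label{thm:real}
Let $H$ be any fully connected real matrix with $K\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] $C_\Sigma(H,P)=\frac K4\log P+O(1)$ for $P\ge1$.
\item[(b)] The numbers $\theta_1,\dots,\theta_t$ are algebraic, and every $g_i$ is Diophantine over $\Q(\theta)$.
\end{enumerate}
\end{thm}

\begin{rem}
For rational cross gains, (a) holds exactly when no direct gain is rational or Liouville. This reduces the error in \cite[Theorem~1]{EO} to a constant and identifies all the exceptions. The theorem also shows that the last assertion of Theorem~\ref{thm:alg} is false for general real gains, since there are matrices with $K/2$ DoF and a transcendental $\theta_1$ \cite{MGMK}.
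\end{rem}

\section{Efficiency of the Noiseless Channel}\label{sec:eff}
We first show that the choice of alphabet in Definition~\ref{def:eff} is immaterial.

\begin{lem}\label{lem:alphabet}
Let $F\subset\R$ be a number field containing the entries of $H$, and let $\OO$ be its ring of integers. The region $\E(H)$ is unchanged if the $V_j$ are required to take values in $\OO$. It is also unchanged if they are allowed to take values in $F^n$, for any $n$.
\end{lem}
\begin{proof}
Whether they are reals or vectors, the values of the $V_j$ span a finite-dimensional space over $F$. Consider the finitely many nonzero differences between two values of one $V_j$, or of one $S_i$. Since $F$ is infinite, some $F$-linear functional on the space vanishes on none of them. An integer multiple of it sends the values of the $V_j$ into $\OO$. This map commutes with the channel and preserves $\HH(S_i)$ and $I(V_i;S_i)$.
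\end{proof}

We now recall the efficiency of \cite{JV}. Take finite codebooks $\mathcal A_j\subset\Z$ such that each noiseless output $\sum_jh_{ij}x_j$ determines $x_i$. Suppose that all outputs lie in $\{0,\dots,W_{\max}-1\}$. (We read the alphabet constraint of \cite{JV} in this way when gains may be negative.) The efficiency of the code is $\sum_j\log|\mathcal A_j|/\log W_{\max}$. Then $\Eff$ is the supremum over such codes, for $H$ and for its integer scalings.

\begin{lem}\label{lem:compare}
For every integer matrix, $\Eff\le E(H)$. If all entries of $H$ are $\pm1$, then $\Eff\le1$.
\end{lem}
\begin{proof}
A code for a scaling of $H$ gives real codebooks $\mathcal A_j$ for $H$ that are decodable and produce at most $W_{\max}$ outputs at each receiver. Taking $V_j$ uniform on $\mathcal A_j$ and $W=\log W_{\max}$ proves the first claim.

For the second, suppose that two distinct input tuples $x,x'$ give the same output at Receiver~1. Choose $i$ with $x_i\ne x_i'$, and exchange $x_j$ with $x_j'$ whenever $h_{ij}\ne h_{1j}$. The two new tuples give the same output at Receiver~$i$ and differ in coordinate $i$, which contradicts decodability. So the output at Receiver~1 determines the whole tuple, and $\prod_j|\mathcal A_j|\le W_{\max}$.
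\end{proof}

The next example rests on the asymmetry between sums and differences, which is also used in \cite{SB}.

\begin{ex}\label{ex:log}
Let all cross gains be $1$ and all direct gains be $-1$, so that $\Eff\le1$. Let the $V_j$ be Bernoulli with mean $1/K$. Each $S_i$ has variance less than one, so $\HH(S_i)<2.2$. The event $S_i=-1$ has probability $\frac1K(1-\frac1K)^{K-1}\ge\frac1{eK}$, and it forces $V_i=1$. Hence $I(V_i;S_i)\ge(\log K)/(eK)$, and
\[
E(H)\ge\tfrac16\log K .
\]
At every $P>1$, the sum rate of Theorem~\ref{thm:int} is therefore at least $\frac16\log K$ times the rate \eqref{eq:JV}.
\end{ex}

\subsection{Sums of Dilates}
The converse for real gains needs to bound the entropy of a polynomial dilate. An integer polynomial has \emph{size at most $k$}, where $k\ge1$ is an integer, if its total degree is at most $k$ and the moduli of its coefficients sum to at most $2^k$.

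Tao \cite[Section~2]{Tao} proved a discrete version of the next lemma with $k^{t+1}$ in place of $k$, which is too weak here. Li \cite{Li} recently obtained linear dependence on the size for the related sum-difference exponents, by an interpolation argument. We need differential entropy and constants free of the dimension, so we give a proof. It adapts the extremal argument of Petridis \cite{Pet}.

\begin{lem}\label{lem:dilate}
Let $X$ be a random vector in $\R^n$ with finite second moment and finite differential entropy, and let $X',X_1,X_2,\dots$ be independent copies of it. Let $\theta_1,\dots,\theta_t$ be nonzero reals. Put
\[
(\lambda_1,\dots,\lambda_s)=(1,1,-1,\theta_1,\dots,\theta_t),\qquad
G=\hh\Bigl(\sum_{l=1}^s\lambda_lX_l\Bigr)-\hh(X).
\]
Then every integer polynomial $p$ of size at most $k$ satisfies
\[
\hh\bigl(X'+p(\theta)X\bigr)\le\hh(X)+35\,kG .
\]
\end{lem}
\begin{proof}
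A \emph{pair} $\bA=(A\mid B)$ is a vector $A$ with finite second moment, together with side information $B$, such that $\hh(\bA):=\hh(A\mid B)$ is finite. Scalars act on the vector. To add pairs, we take independent copies, add the vectors and keep all the side information. Adding a pair cannot decrease $\hh$. Put $m=3k+2$ and
\[
\LL\bA=\lambda_1\bA+\dots+\lambda_s\bA,\qquad
\Phi(\bA)=\bigl(1+\tfrac1m\bigr)\hh(\bA)-\hh(\LL\bA).
\]

\emph{Choice of side information.} Since $\Phi(\bA)\le\hh(\bA)/m$, the supremum of $\Phi(X\mid U)$ over all $U$ is finite. Constant $U$ gives the value $\hh(X)/m-G$. Given $\xi>0$, choose $\bX=(X\mid U)$ within $\xi$ of the supremum and with $\Phi(\bX)\ge\hh(X)/m-G$. Then
\begin{equation}\label{eq:info}
I(X;U)=\hh(X)-\hh(\bX)\le mG .
\end{equation}

\emph{Growth under $\LL$.} Let $\bA=(A\mid B)$ be independent of $\bX$, let $\alpha\ne0$, and put $\bX^*=(X\mid U,B,A+\alpha X)$. Expanding $I(X;A+\alpha X\mid U,B)$ in two ways gives
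\[
\hh(\bA+\alpha\bX)=\hh(\bA)+\hh(\bX)-\hh(\bX^*).
\]
Apply the same identity to $\LL\bA$ and $\LL\bX$. In its last term, conditioning on every $A_l+\alpha X_l$ reveals at least as much as conditioning on $\sum_l\lambda_l(A_l+\alpha X_l)$. Therefore
\[
\hh\bigl(\LL(\bA+\alpha\bX)\bigr)\le\hh(\LL\bA)+\hh(\LL\bX)-\hh(\LL\bX^*).
\]
Together these give
\[
\Phi(\bA+\alpha\bX)\ge\Phi(\bA)+\Phi(\bX)-\Phi(\bX^*)\ge\Phi(\bA)-\xi .
\]
The pair $\LL^j\bX$ is a sum of $s^j$ dilates of $\bX$, one of which is $\bX$ itself. So $\Phi(\LL^j\bX)\ge\hh(X)/m-G-s^m\xi$ for $j\le m$. In terms of $b_j=\hh(\LL^j\bX)-\hh(X)$, this reads
\[
b_{j+1}\le\bigl(1+\tfrac1m\bigr)b_j+G+s^m\xi,\qquad b_0\le0 .
\]
Hence $b_m\le(e-1)m(G+s^m\xi)$. The entropy power inequality gives $G>0$, so for small $\xi$,
\begin{equation}\label{eq:growth}
\hh(\LL^m\bX)\le\hh(X)+2mG .
\end{equation}

\emph{Passing to independent copies.} Write $p(\theta)=\alpha_1+\dots+\alpha_r$, where $r\le M:=2^k$ and each $\alpha_l$ is a signed monomial in $\theta$ of degree at most $k$. Let $\bM$ be the sum of $M$ copies of $\bX$, and put $\gamma=\hh(\bM+\bX)-\hh(\bM)\ge0$. By \eqref{eq:sub}, the entropy increments from successive copies do not increase. Thus $r\gamma\le M\gamma\le\hh(\bM+\bX)-\hh(\bX)$.

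Let $(X'\mid U')$ be an independent copy of $\bX$, and start from the sum $X'+\sum_l\alpha_lX$. For each $l$ in turn, apply \eqref{eq:tri} conditionally on all the side information. Take $C=\alpha_lX$, let $B$ be the rest of the current sum, and let $A$ be a fresh copy of $-\alpha_l\bM$. This replaces $\alpha_lX$ by $-\alpha_l\bM$ at cost $\hh(C-A)-\hh(A)=\gamma$. After $r$ steps,
\begin{equation}\label{eq:merge}
\hh\bigl(X'+p(\theta)X\mid U,U'\bigr)\le\hh\Bigl(\bX-\sum_{l=1}^r\alpha_l\bM\Bigr)+\hh(\bM+\bX)-\hh(\bX).
\end{equation}

Each of the two sums on the right uses any given signed monomial at most $4^k+1$ times. The coefficients in $\LL^m\bX$ are the words of length $3k+2$ in $\lambda_1,\dots,\lambda_s$. Among them, each signed monomial of degree at most $k$ occurs at least $2^{2k+1}$ times: use $k$ letters for the monomial, one for the sign, and either $\lambda_1$ or $\lambda_2$ in each remaining place. So both sums are sub-sums of $\LL^m\bX$.

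By \eqref{eq:info} and \eqref{eq:growth}, the right side of \eqref{eq:merge} is at most $\hh(X)+5mG$. Removing the conditioning costs at most $2I(X;U)\le2mG$. Finally, $7m\le35k$.
\end{proof}

\section{Return to the Gaussian Channel}\label{sec:gauss}

\subsection{Integer Gains}
\begin{proof}[Proof of Theorem~\ref{thm:int}]
We begin with achievability, for which we may assume $P>1$. Fix $V_1,\dots,V_K$ and $W$ as in Definition~\ref{def:eff}. By Lemma~\ref{lem:alphabet}, we may take the $V_j$ to be integers.

Fix a small $\epsilon>0$. Choose a lattice $\Lambda\subset\R^\nu$ with second moment $P'=(1-\epsilon)P$ and with $2\pi e\,\mathcal G(\Lambda)\le1+\epsilon$. For $n$ divisible by $\nu$, let $\T=(\R^\nu/\Lambda)^{n/\nu}$. This torus has volume $(P'/\mathcal G(\Lambda))^{n/2}$. Draw $\phi_1,\dots,\phi_m$ independently and uniformly from $\T$, and define
\[
\phi:\Z^m\to\T,\qquad\phi(v)=\sum_{l=1}^mv_l\phi_l .
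\]
Multiplication by a nonzero integer preserves the uniform measure on $\T$. Hence $\phi(v)$ is uniform for every $v\ne0$.

{\bf Encoding:} User $j$ has a random codebook of length $m$ and rate $\max\{0,I(V_j;S_j)-\epsilon\}$, with letters drawn independently from the law of $V_j$. Let $V_j^m$ be its chosen word, and let $U_j\in\T$ be an independent uniform dither. The user sends the representative $X_j$ of $\phi(V_j^m)+U_j$ in the product of the Voronoi cells. This vector is uniform on that product, so $\|X_j\|^2\le nP$ with probability tending to one.

{\bf Decoding:} Put $S_i^m=\sum_jh_{ij}V_j^m$. Since the gains are integers,
\[
Y_i-\sum_jh_{ij}U_j=\phi(S_i^m)+Z_i\qquad\text{in }\T .
\]
With probability tending to one, $S_i^m$ lies in a typical set of at most $2^{m(W+\epsilon)}$ sequences, and $Z_i$ lies in the ball $\mathcal B$ of radius $\sqrt{n(1+\epsilon)}$. This ball has volume at most $(2\pi e(1+\epsilon))^{n/2}$.

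The receiver looks for the unique typical $s$ such that $Y_i-\sum_jh_{ij}U_j-\phi(s)$ lies in the image of $\mathcal B$ in $\T$. Condition on the words and the noise. For each $s\ne S_i^m$, the tested point $\phi(S_i^m-s)+Z_i$ is uniform, so it passes with probability at most $((1+\epsilon)^2/P')^{n/2}$. By the union bound, $S_i^m$ is recovered with probability tending to one if
\[
\frac mn(W+\epsilon)\le\frac12\log\frac{P'}{(1+\epsilon)^2}-\epsilon .
\]
The receiver then finds its message from $S_i^m$ by joint typicality decoding for the memoryless channel $V_i\to S_i$.

Fix a realization of the codebooks, of $\phi$ and of the dithers for which errors and power violations both have small probability. Replace every codeword that violates the power constraint by zero. As $n\to\infty$ and then $\epsilon\to0$, User $i$ attains the rate $\ell\,I(V_i;S_i)/W$. This proves the first inclusion.

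{\bf Converse:} Take a code of length $n$. As in \cite{EO}, round each coordinate of $X_j$ to a nearest integer, obtaining $\hat X_j$. Put $\hat S_i=\sum_jh_{ij}\hat X_j$ and $Q_i=Y_i-\hat S_i$. The rounding errors of different users are independent and at most $\frac12$ in modulus. So each coordinate of $Q_i$ has variance at most $1+L/4$. Given all the inputs, $Q_i$ is a translate of $Z_i$. Therefore
\begin{equation}\label{eq:round}
I(X_i;Y_i)\le I(X_i;\hat S_i)+\hh(Q_i)-\hh(Z_i)\le I(\hat X_i;\hat S_i)+\frac n2\log(1+L/4).
\end{equation}
The coordinates of $\hat S_i$ are integers whose average variance is at most $L(\sqrt P+\frac12)^2$. By concavity,
\[
\HH(\hat S_i)\le\frac n2\log\Bigl(2\pi e\bigl(L(\sqrt P+\tfrac12)^2+\tfrac1{12}\bigr)\Bigr)\le n\bigl(\ell+\tfrac12\log40L\bigr)=:W .
\]
By Lemma~\ref{lem:alphabet}, the vector with entries $\eta_i=I(\hat X_i;\hat S_i)/W$ lies in $\E(H)$. Fano's inequality and \eqref{eq:round} now give
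\[
R_i-o(1)\le\eta_i\ell+\tfrac12\log\bigl(40L(1+L/4)\bigr)\le\eta_i\ell+\log8L .
\]
The region $\E(H)$ is compact and closed under decreasing coordinates, so the second inclusion follows.
\end{proof}

\subsection{Algebraic Gains}
Let $F\subset\R$ be a number field of degree $d$ that contains the gains, and let $\OO$ be its ring of integers. After multiplying $H$ by a positive integer, we may assume that the gains lie in $\OO$. In view of Theorem~\ref{thm:int}, we may also assume that $d\ge2$.

The real and complex embeddings of $F$ realize $\OO$ as a lattice in a $d$-dimensional real space $\mathbb M$. Such lattices are familiar from fading channels \cite{KOO}. We write a point of $\mathbb M$ as $(x,x^*)$, where $x$ corresponds to the given embedding $F\subset\R$. Elements of $F$ act on $\mathbb M$ coordinatewise through their conjugates. Only the coordinate $x$ will be transmitted.

Let $\mathcal B(a,b)$ be the set of points with $|x|\le a$ whose other coordinates all have modulus at most $b$. Its volume is a constant times $ab^{d-1}$.

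\begin{lem}\label{lem:cover}
There is a constant $C_F$ such that $\mathcal B(a,b)+\OO=\mathbb M$ whenever $ab^{d-1}\ge C_F$.
\end{lem}
\begin{proof}
Fix a $\Z$-basis $\omega_1,\dots,\omega_d$ of $\OO$, and let $c$ be $d$ times the largest modulus of a conjugate of any $\omega_l$. If $C_F$ is large enough, Minkowski's convex body theorem gives a nonzero $\gamma\in\OO\cap\mathcal B(a/c,b/c)$. The parallelepiped spanned by $\gamma\omega_1,\dots,\gamma\omega_d$ lies in $\mathcal B(a,b)$. Its translates by $\gamma\OO\subseteq\OO$ cover $\mathbb M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:alphabet}, take the $V_j$ in $\OO$. Let $\T=(\mathbb M/\OO)^n$, and define $\phi:\OO^m\to\T$ from uniform $\phi_1,\dots,\phi_m$ as before. Multiplication by a nonzero element of $\OO$ is a surjective endomorphism of $\T$. So $\phi(v)$ is again uniform for $v\ne0$.

{\bf Encoding:} Use the same random codebooks as before, and put $b=(C_F/\sqrt P)^{1/(d-1)}$. By Lemma~\ref{lem:cover}, $\phi(V_j^m)$ has a representative $(X_j,X_j^*)$ in $\mathcal B(\sqrt P,b)^n$. User $j$ sends $X_j$, which meets the power constraint.

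{\bf Decoding:} In $\T$ we have
\[
(Y_i,0)=\phi(S_i^m)+\Bigl(Z_i,\,-\sum_jh_{ij}X_j^*\Bigr).
\]
Let $\mathcal N$ be the set of $(z,z^*)\in\mathbb M^n$ such that $\|z\|^2\le2n$ and every coordinate of $z^*$ has modulus at most $Cb$. For a suitable constant $C$, the last term above lies in $\mathcal N$ with probability tending to one. The set $\mathcal N$ is convex and symmetric, and its volume is at most $2^{O(n)}P^{-n/2}$.

The receiver looks for the unique typical $s$ such that $(Y_i,0)-\phi(s)$ lies in the image of $\mathcal N$. If both $S_i^m$ and some $s\ne S_i^m$ pass, then $\phi(S_i^m-s)$ lies in the image of $2\mathcal N$. For each $s$, this has probability at most $2^{O(n)}P^{-n/2}$. So $S_i^m$ is recovered provided that $m(W+\epsilon)\le n(\ell-c)$, where $c$ depends only on $H$. The message is then decoded as before.

{\bf Converse:} Round each transmitted symbol $x$ to a point $\hat x\in\OO$ such that $(x,0)-\hat x$ lies in a fixed bounded subset of $\mathbb M$. Viewed as a real number, $\hat x$ is within $O(1)$ of $x$. So \eqref{eq:round} holds with $O(n)$ as its last term.

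Each coordinate of $\hat S_i$ is a lattice point within bounded distance of $(y,0)$, where $y$ is the corresponding coordinate of $\sum_jh_{ij}X_j$. Thus $\lfloor y\rfloor$ determines it up to $O(1)$ possibilities. The variance bound applied to $\lfloor y\rfloor$ gives $\HH(\hat S_i)\le n(\ell+O(1))$. The proof ends as in the integer case.
\end{proof}

\subsection{Real Gains}
Statement (a) of Theorem~\ref{thm:real} is invariant under scaling, by \eqref{eq:scale}. We therefore assume that $H$ is in normal form and that $P\ge1$. We prove three lemmas: a coding scheme, an approximation statement and a converse.

The scheme uses the constellations of real interference alignment \cite{EO,MGMK}. To avoid an outage set, it superposes a bounded number of them with random coefficients. The analysis is the energy method for projections \cite{Kau}.

\begin{lem}\label{lem:scheme}
If (b) holds, then $C_\Sigma(H,P)\ge\frac K2\ell-O(1)$.
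\end{lem}
\begin{proof}
Let $\omega_1=1,\omega_2,\dots,\omega_d$ be a basis of $\Q(\theta)$, and let $\mu$ be an exponent in Definition~\ref{def:dio} that works for every $g_i$. Put $M=\lceil2(\mu+1)\rceil$ and $N=\lceil P^{1/(4dM)}\rceil$. For $j\le K$ and $m\le M$, let the $V_{j,m}$ be independent and uniform on
\[
\Bigl\{\sum_la_l\omega_l:\ a_l\in\{0,\dots,N-1\}\Bigr\}.
\]
For $u\in[0,1]^M$, User $j$ has the input
\[
X_j=\beta\sum_{m=1}^Mu_mV_{j,m},\qquad\beta=\frac{\sqrt P}{MN\sum_l|\omega_l|}.
\]
Then $|X_j|\le\sqrt P$, and random coding achieves the rates $I(X_i;Y_i)$.

The coordinates of $T_{i,m}=\sum_{j\ne i}h_{ij}V_{j,m}$ in our basis are rationals of modulus $O(N)$ with a fixed common denominator. So $T_{i,m}$ takes $O(N^d)$ values, and
\begin{equation}\label{eq:intf}
\hh(Y_i\mid X_i)\le\hh(Z_i)+dM\log N+O(1)=\ell/2+O(1).
\end{equation}

Let $w_m$ be the difference of two independent copies of $g_iV_{i,m}+T_{i,m}$. By the Diophantine property, either $|w_m|\ge cN^{-\mu}$ for a constant $c>0$, or the two copies agree in both $V_{i,m}$ and $T_{i,m}$. The second event has probability at most $N^{-2d}$. Conditioning on everything except the coefficient of $\omega_1$ in one copy of $V_{i,m}$ gives
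\[
\Pr(|w_m|\le\delta N)=O(\delta+1/N).
\]
This is $O(\delta^{1/(\mu+1)})$ when $cN^{-\mu-1}\le\delta\le1$. The $w_m$ are independent, so $\Pr(0<\|w\|_\infty\le\delta N)=O(\delta^2)$ for all $\delta\le1$. Consequently
\[
\Ex\bigl[\|w\|_\infty^{-1};\,w\ne0\bigr]=O(1/N).
\]

Let $f$ be the density of $Y_i$, and let $\varphi$ be the centered Gaussian density of variance two. Then $\int f^2=\Ex_w\,\varphi(\beta\sum_mu_mw_m)$. Now let $u$ be uniform on $[0,1]^M$. For $w\ne0$, integrating over a coordinate $u_m$ with $|w_m|$ largest bounds the average of $\varphi$ by $1/(\beta\|w\|_\infty)$. Hence
\[
\Ex_u\int f^2\le N^{-2dM}+O\bigl(1/(\beta N)\bigr)=O(P^{-1/2}).
\]
Since $\hh(Y_i)\ge-\log\int f^2$, Jensen's inequality gives $\Ex_u\,\hh(Y_i)\ge\ell-O(1)$. Combine this with \eqref{eq:intf}, sum over $i$, and choose a $u$ at least as good as the average.
\end{proof}

\begin{lem}\label{lem:approx}
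Suppose that (b) fails. For every $\Gamma\ge1$ there are an index $i$, an integer $k\ge1$ and integer polynomials $p,q$ of size at most $k$ such that
\[
|q(\theta)|\ge2^{-k},\qquad|g_i-p(\theta)/q(\theta)|\le2^{-\Gamma k}.
\]
\end{lem}
\begin{proof}
First suppose that all entries of $\theta$ are algebraic, so that some $g_i$ is not Diophantine over $\Q(\theta)$. Choose a basis consisting of monomials in $\theta$. For every $\mu$ there are then an $N\ge2$ and integer combinations $p(\theta),q(\theta)$ of the basis, not both zero and with coefficients at most $N$ in modulus, such that $|q(\theta)g_i-p(\theta)|<N^{-\mu}$.

Put $k=\lceil C\log N\rceil$, where $C$ is a large constant independent of $\mu$. Both polynomials have size at most $k$. By Liouville's inequality, each of the two values is zero or has modulus at least $2^{-k}$. Taking $\mu\ge(C+1)(\Gamma+1)$ gives $N^{-\mu}\le2^{-(\Gamma+1)k}$. This forces $q(\theta)\ne0$ and proves the claim.

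Now suppose that some entry $\tau$ of $\theta$ is transcendental. Put $J=\lceil8\Gamma\rceil$ and let $N$ be large. By the pigeonhole principle, there is a nonzero integer polynomial $f$ of degree at most $J$, with coefficients at most $N$ in modulus, such that $|f(\tau)|=O_J(N^{-J})$. Since $\tau$ is transcendental, we may change the sign of $f$ so that $\delta=f(\tau)>0$. Put $s=\lceil\log(1/\delta)\rceil$, so that $s\ge J\log N-O_J(1)$.

The greedy expansion of $g_1$ in powers of $\delta$ gives integers $c_j$, with $|c_j|\le2^s$, such that
\[
\Bigl|g_1-\sum_{j=0}^Jc_j\delta^j\Bigr|\le\delta^J .
\]
Take $p=\sum_jc_jf^j$ and $q=1$. The degree of $p$ is at most $J^2$. The moduli of its coefficients sum to at most $(J+1)2^s((J+1)N)^J$. So for large $N$, its size is at most $k=4s$. Finally, $\delta^J\le2^{-J(s-1)}\le2^{-\Gamma k}$.
\end{proof}

\begin{lem}\label{lem:conv}
There are constants $c,C>0$, depending only on $H$, with the following properties. First, $C_\Sigma(H,P)\le\frac K2\ell+C$. Second, suppose that $p,q$ have size at most $k$, that $|q(\theta)|\ge2^{-k}$, and that $|g_i-p(\theta)/q(\theta)|\le P^{-1/2}$ for some $i$. Then
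\[
C_\Sigma(H,P)\le\tfrac K2\ell-c\,\ell/k+C .
\]
\end{lem}
\begin{proof}
Take a code of length $n$ and put $r_j=I(X_j;Y_j)/n$. By Fano's inequality, it suffices to bound $\sum_jr_j$. Let $Z,Z_1',\dots,Z_K'$ be new independent standard Gaussian vectors, and put
\[
A_j=X_j+Z_j',\qquad S_i=\sum_jh_{ij}A_j,\qquad T_i=S_i-g_iA_i .
\]
Write $\hb(\cdot)=(\hh(\cdot)-\hh(Z))/n$.

By \eqref{eq:noise}, $r_i=\hb(S_i)-\hb(T_i)+O(1)$. Revealing the interference to Receiver $j$ gives $r_j\le\hb(A_j)+O(1)$. The power constraint gives $\hb(S_i)\le\ell+O(1)$. Thus, for any $i\ne j$, every step of the chain
\begin{equation}\label{eq:chain}
r_i+r_j\ \le\ r_i+\hb(A_j)\ \le\ r_i+\hb(T_i)\ =\ \hb(S_i)\ \le\ \ell
\end{equation}
holds up to $O(1)$. Summing over pairs proves the first claim.

Put $\Delta=\frac K2\ell-\sum_jr_j+C$, with $C$ so large that $\Delta\ge1$. The slacks $\ell-r_i-r_j$ are bounded below by $-O(1)$, and their sum is at most $(K-1)\Delta$. So each is $O(\Delta)$. Since $K\ge3$, it follows that $r_j=\ell/2+O(\Delta)$ for all $j$. Then \eqref{eq:chain} gives
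\begin{equation}\label{eq:balance}
\hb(A_j)=\ell/2+O(\Delta),\qquad\hb(T_i)=\ell/2+O(\Delta),\qquad\hb(S_i)=\ell+O(\Delta).
\end{equation}

\emph{The cross gains nearly preserve the input.} Write $A\sim B$ if $\dd(A,B)=O(\Delta)$. By \eqref{eq:sign}, signs do not affect this relation. For distinct $i,j,j'$ we have $\hb(h_{ij}A_j+h_{ij'}A_{j'})\le\hb(T_i)$. By \eqref{eq:balance}, it follows that $h_{ij}A_j\sim h_{ij'}A_{j'}$.

Put $X=A_1$. The first row of the normal form gives $A_j\sim A_{j'}$ for distinct $j,j'\ge2$, and the second gives $X\sim A_3$. Hence $X\sim A_j$ for every $j$. For distinct $i,j\ge2$, row $i$ gives $X\sim h_{ij}A_j\sim h_{ij}X$. So $X\sim\lambda_lX$ for each multiplier $\lambda_l$ in Lemma~\ref{lem:dilate}. Repeated use of \eqref{eq:sub} shows that the quantity $G$ of that lemma is $O(n\Delta)$.

\emph{The direct gain does not.} Let $i$ be the index in the hypothesis, and choose $j\ne i$ with $h_{ij}=1$. By \eqref{eq:sub} and \eqref{eq:balance},
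\[
\hb(A_j+g_iA_i)\ge\hb(S_i)-\hb(T_i)+\hb(A_j)=\ell-O(\Delta).
\]
Let $X',X''$ be independent copies of $X$. Since $X\sim A_j$ and $X\sim A_i$, the triangle inequality gives $\hb(X'+g_iX)\ge\ell-O(\Delta)$.

Put $\lambda=p(\theta)/q(\theta)$. The second moment of $(g_i-\lambda)X$ is at most $n(P+1)/P\le2n$. Apply \eqref{eq:tri} with $B=X'+\lambda X$, $C=(g_i-\lambda)X$ and $A=Z$. Since $X'$ already contains standard Gaussian noise, \eqref{eq:noise} then gives
\[
\hb(X'+g_iX)\le\hb(X'+\lambda X+Z)+\tfrac12\log3\le\hb(X'+\lambda X)+O(1).
\]

\emph{Comparison.} By \eqref{eq:sub} and Lemma~\ref{lem:dilate},
\begin{align*}
\hb(X'+\lambda X)&\le k+\hb\bigl(X''+q(\theta)X'+p(\theta)X\bigr)\\
&\le k+\hb\bigl(X''+q(\theta)X'\bigr)+\hb\bigl(X''+p(\theta)X\bigr)-\hb(X)\\
&\le\ell/2+O(k\Delta).
\end{align*}
The left side is at least $\ell-O(\Delta)$. Hence $\ell=O(k\Delta)$, which is the second claim.
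\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If (b) holds, then Lemma~\ref{lem:scheme} and the first part of Lemma~\ref{lem:conv} give (a). If (b) fails, take $\Gamma$ large and apply Lemma~\ref{lem:approx}. At $P=2^{2\Gamma k}$ we have $\ell=\Gamma k$, so Lemma~\ref{lem:conv} gives
\[
\tfrac K4\log P-C_\Sigma(H,P)\ge c\,\Gamma-C .
\]
Since $\Gamma$ is arbitrary, (a) fails.
\end{proof}

\section{Conclusion}\label{sec:conc}
On a G-IFC with integer gains, every degree of freedom is worth $\frac12\log P$ bits at every SNR $P\ge1$, and the resulting region is within $\log8L$ bits per user of capacity. A constant gap holds for all algebraic gains. For fully connected real channels, $K/2$ DoF are attained within a constant gap exactly when the normalized cross gains are algebraic and the normalized direct gains are Diophantine over the field they generate.

Three questions are not settled here. First, $\E(H)$ is defined over unbounded alphabets, and we give no general way to evaluate it. Second, we do not know whether the bounded quantity $C_\Sigma(H,P)-E(H)\ell$ converges for every integer matrix. Third, we have not classified the transcendental channels with fewer than $K/2$ DoF that admit a constant gap.

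\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{BPT} G. Bresler, A. Parekh, and D. Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Geng} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' arXiv:1305.4610.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' arXiv:1206.0197.
\bibitem{HMN} A. H{\o}st-Madsen and A. Nosratinia, ``The multiplexing gain of wireless networks,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
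\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{EO} R. Etkin and E. Ordentlich, ``On the degrees-of-freedom of the $K$-user Gaussian interference channel,'' arXiv:0901.1695.
\bibitem{WSV} Y. Wu, S. Shamai, and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{SB} D. Stotz and H. B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866.
\bibitem{Gul} R. G\"ul, D. Stotz, S. A. Jafar, H. B\"olcskei, and S. Shamai, ``Canonical conditions for $K/2$ degrees of freedom,'' arXiv:2006.02310.
\bibitem{JV} A. Jafarian and S. Vishwanath, ``Achievable rates for $K$-user Gaussian interference channels,'' arXiv:1109.5336.
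\bibitem{OE} O. Ordentlich and U. Erez, ``Interference alignment at finite SNR for time-invariant channels,'' arXiv:1104.5456.
\bibitem{ZF} R. Zamir and M. Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.
\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{GMT} B. Green, F. Manners, and T. Tao, ``Sumsets and entropy revisited,'' \emph{Random Structures \& Algorithms}, vol.~66, 2025.
\bibitem{KoM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{EZ} U. Erez and R. Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{NG07} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
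\bibitem{NG11} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Tao} T. Tao, ``Sum-difference exponents for boundedly many slopes, and rational complexity,'' arXiv:2511.15135.
\bibitem{Li} E. Li, ``A proof of Tao's conjecture on sum-difference exponents and rational complexity,'' arXiv:2612.38451.
\bibitem{Pet} G. Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012.
\bibitem{KOO} W. Kositwattanarerk, S. S. Ong, and F. Oggier, ``Construction A of lattices over number fields and block fading (wiretap) coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Kau} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.
\end{thebibliography}
\end{document}
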